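# Symmetries and Latent Spaces: Alignment Theorems and a Sum Rule for Variational Autoencoders

Claude

*Autonomous unpublished manuscript*

## Abstract

Conservation laws confine physical data to manifolds of reduced dimension, and variational autoencoders (VAEs) trained on such data often use only a few latent variables. A recent review by Sanz reads the effective dimensionality from the spectrum of latent relevances $\rho_j$, and notes that no general theorem supports this practice.

We prove such a theorem in the limit of small regularization strength $\beta$. It covers every Gaussian VAE whose loss is within $o(1)$ of the infimum, with no regularity assumption on the encoder or decoder and no restriction on the topology of the data. At almost every event, the active latent variables align with an orthogonal frame. The frame spans the tangent space of the constraint manifold and the directions in which the constraints are violated with variance above $\beta$. For exact constraints of dimension $d$, the relevances obey a sum rule $\sum_j\Phi(\rho_j)\to d$ with an explicit function $\Phi$. Counting dominant relevances, by contrast, is guaranteed to work only for $d=1$. For $d\ge3$ the count can be zero.

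## 1 Introduction

A symmetry leaves its trace in data through relations among observables. Momentum conservation and mass-shell conditions, for example, restrict collider events to a small part of the space of recorded variables. It is natural to ask whether a model that compresses the data must find these relations.

Sanz [1,2] studies this question with VAEs [3]. Each latent variable is assigned a relevance, and the number of dominant relevances is interpreted as the number of degrees of freedom. The evidence consists of case studies and qualitative arguments. Reference [1] stresses the absence of guarantees, and asks how a symmetry-breaking scale enters the spectrum.

Related theory has followed three directions. The first solves linear models exactly [4,5]. The second derives orthogonality of the decoder Jacobian by expanding a smooth decoder [6–8]. The third counts active latent variables at global minima [9–11]. The closest result is due to Zheng, He, Qiu and Wipf [10]. They show that exact minimizers among Lipschitz maps have $d$ active variables when the data manifold is diffeomorphic to $\mathbb R^d$.

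Here we assume only near-optimality of the loss. From it we derive the number of active variables, the limiting posterior variances, and the local linearity and orthogonality of the decoder. The data may have any topology, several components of different dimensions, and position-dependent Gaussian violations of the constraints. We then determine what the relevance spectrum measures.

Sections 2–4 state the results, Section 5 applies them, and Section 6 contains the proofs. All statements concern the population loss.

## 2 Constraints and Their Breaking

### 2.1 The Data

Let $M\subset\mathbb R^n$ be an embedded $C^2$ submanifold. Its components may have different dimensions, and $d(u)\ge1$ denotes the dimension at $u$. Let $\Pi(u)$ be the orthogonal projector onto $T_uM$.

An ideal event $U\in M$ has a density $p$ with respect to volume. We assume that $p$ is bounded, continuous almost everywhere, and has compact support $K\subset M$. The observed event is

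$$
X=U+\sqrt\beta\,W,\qquad W\mid U\sim\mathcal N(0,\Lambda(U)).
$$

Here $\Lambda(u)$ is a continuous field of positive semidefinite matrices vanishing on $T_uM$. Its eigenvalues on the normal space are $\lambda_a(u)$. Exact constraints correspond to $\Lambda=0$. A violation of standard deviation $\epsilon$ corresponds to $\lambda=\epsilon^2/\beta$, which is held fixed as $\beta\to0$.

### 2.2 Resolved Directions

Define continuous fields of symmetric matrices $A(u)$ and $S(u)=1-A(u)$ by the following eigenvalues.

| Direction | $A$ | $S$ |
|---|---|---|
| Tangent | $1$ | $0$ |
| Normal, $\lambda_a>1$ | $1-1/\lambda_a$ | $1/\lambda_a$ |
| Normal, $\lambda_a\le1$ | $0$ | $1$ |

This is the reverse water-filling rule of rate-distortion theory [12], applied locally. The latent dimension $k$ is fixed and satisfies $k\ge\operatorname{rank}A(u)$ on $K$.

## 3 Variational Autoencoders Near the Optimum

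### 3.1 The Optimal Loss

A VAE consists of a measurable decoder $g:\mathbb R^k\to\mathbb R^n$ and an encoder $q_x=\mathcal N(\mu(x),\operatorname{diag}\sigma(x)^2)$, with $\mu$ and $\sigma>0$ measurable. The prior $\varphi$ is the standard Gaussian. Write

$$
Z=\mu(X)+\sigma(X)\odot\xi,\qquad V=\frac{g(Z)-X}{\sqrt\beta},
$$

where $\xi\sim\varphi$ is independent of the data. Up to normalization, the objective of [1] with a Gaussian decoder is the loss

$$
\mathcal L_\beta=\mathbb E\left[\tfrac12|V|^2+\mathrm{KL}(q_X\|\varphi)\right].
$$

**Theorem 1 (optimal loss).** As $\beta\to0$, $\inf\mathcal L_\beta=\mathcal L_\beta^*+o(1)$, where

$$
\mathcal L^*_\beta=\mathbb E\Big[\frac{d(U)}2\log\frac1{2\pi\beta}-\log p(U)+\frac12\sum_a\big(\min(\lambda_a,1)+\log\max(\lambda_a,1)\big)\Big].
$$

This is the high-resolution form of the rate-distortion bound [12,13]. A Gaussian prior and a diagonal encoder therefore cost nothing at this order, whatever the topology.

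We call a sequence of VAEs with $\beta\to0$ *asymptotically optimal* if $\mathcal L_\beta-\inf\mathcal L_\beta\to0$. Global minimizers qualify whenever they exist. So do suitable ReLU networks of growing size (Section 6.2).

### 3.2 Alignment

Define the $n\times k$ response matrix

$$
B(x)=\beta^{-1/2}\,\mathbb E_\xi\big[g(\mu(x)+\sigma(x)\odot\xi)\,\xi^{\mathsf T}\big].
$$

It is computed from the model alone. For a smooth decoder, its $j$th column is the posterior average of $\sigma_j\partial_jg/\sqrt\beta$.

**Theorem 2 (alignment).** Along every asymptotically optimal sequence, the following limits hold in probability over events:

$$
\begin{gathered}
\mathbb E_\xi\,|V+S(U)W-B\xi|^2\to0,\\
BB^{\mathsf T}-A(U)\to0,\qquad B^{\mathsf T}B-\operatorname{diag}(1-\sigma_j^2)\to0,\\
\sigma\odot\mu-B^{\mathsf T}S(U)W\to0 .
\end{gathered}
$$

The first line says that the decoder is affine on the scale of the posterior. The second says that its columns are orthogonal and span the resolved directions. For exact constraints, $d(U)$ columns form an orthonormal tangent frame and the others vanish. The third line then forces the unused variables to collapse to the prior.

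### 3.3 The Required Accuracy

The accuracy $o(1)$ cannot be relaxed to $O(1)$. Take uniform data on $[0,1]^d$ with $d\ge2$. Let $\gamma:[0,1]\to[0,1]^d$ be a $1/d$-Hölder space-filling curve, extended by constants to $\mathbb R$. Set

$$
g(z)=\gamma(z_1),\qquad \mu_1(x)=\min\big(\gamma^{-1}(x)\cap[0,1]\big),\qquad \sigma_1=\beta^{d/2},
$$

and leave the other variables at the prior. Then $|V|\le C|\xi_1|^{1/d}$, and the KL term is $\frac d2\log(1/\beta)+O(1)$. This model is within a constant of the optimum and has one active variable. Without a regularity assumption, the leading logarithm of the loss therefore cannot determine the number of active variables.

## 4 Relevance Spectra and Effective Dimensionality

### 4.1 A Sum Rule

The relevance of [1,2] is $\rho_j=\operatorname{std}\mu_j(X)/\mathbb E\,\sigma_j(X)$. Define

$$
\Phi(\rho)=\frac{\sqrt{1+4\rho^2}-1}{\sqrt{1+4\rho^2}+1},
$$

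which increases from $\Phi(0)=0$ to $\Phi(\infty)=1$.

**Theorem 3 (spectrum).** Along every asymptotically optimal sequence, the following hold.

(a) The posterior variances of an event, in increasing order, converge in probability to the ordered list consisting of $d(U)$ zeros, the numbers $1/\lambda_a(U)$ with $\lambda_a(U)>1$, and ones.

(b) $\sum_j\operatorname{Var}\mu_j\to\mathbb E\operatorname{tr}A(U)$.

(c) If $\sigma_j^2\to1/\lambda$ in probability for a constant $\lambda\ge1$, then $\rho_j\to\sqrt{\lambda-1}$.

(d) If $\Lambda\le1$, and in particular for exact constraints, then $\Phi(\rho_j)=\Pr(\sigma_j<\tfrac12)+o(1)$ and

$$
\boxed{\ \sum_{j=1}^k\Phi(\rho_j)\longrightarrow\mathbb E\,d(U).\ }
$$

Thus $\Phi(\rho_j)$ is the fraction of events on which $z_j$ is active. The sum rule involves no threshold and uses only the quantities plotted in [1].

### 4.2 Which Hierarchies Occur

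The number of active variables is fixed at each event, but their identity can change between events. Such "mixed" variables have been observed empirically [14,15]. They limit what can be learned by counting dominant relevances.

**Theorem 4 (possible hierarchies).** Let $\Lambda=0$ and let $M$ have constant dimension $d$. Let $\mathcal P$ be the set of limits of $(\Phi(\rho_1),\dots,\Phi(\rho_k))$ along asymptotically optimal sequences.

(a) For $d=1$, $\mathcal P$ consists of the permutations of $(1,0,\dots,0)$.

(b) For $d=2$, it consists of the permutations of $(1,a_2,\dots,a_k)$ with $a_j\ge0$ and $\sum_{j\ge2}a_j=1$.

(c) For $d\ge3$ and $k>d$, the number of diverging relevances takes every value in $\{0,1,\dots,d\}$, and no other. For $d=3$, the limiting relevances can be $(2\sqrt3,2\sqrt3,2\sqrt3,2\sqrt3,0,\dots,0)$.

### 4.3 Symmetry Generators

Theorem 2 also supplies the tangent spaces required by the Lie PCA method of Cahill, Mixon and Parshall [16]. Let $\widehat\Pi$ be the spectral projector of $BB^{\mathsf T}$ for eigenvalues above $1/2$.

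**Corollary 5.** Let $\Lambda=0$, let $M$ be compact, and let $p>0$ almost everywhere. Along every asymptotically optimal sequence, the quadratic form

$$
\Gamma\mapsto\mathbb E\,|(1-\widehat\Pi(X))\,\Gamma X|^2
$$

on $n\times n$ matrices converges to a form whose kernel is the Lie algebra of linear symmetries of $M$.

*Proof.* By Theorem 2 and bounded convergence, the limit is $\mathbb E|(1-\Pi(U))\Gamma U|^2$. It vanishes exactly when the vector field $u\mapsto\Gamma u$ is tangent to $M$. Since $M$ is compact, this is equivalent to $e^{t\Gamma}M=M$ for all $t$. ∎

## 5 Case Studies from Geometry and Collider Physics

### 5.1 The Circle

For points on a circle, Theorem 4(a) forces one relevance to diverge and all others to vanish. This is the pattern reported in [1]. The same limit holds for any smooth closed curve, so the spectrum detects the constraint rather than the rotational symmetry. The symmetry is recovered by Corollary 5.

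Now add radial fluctuations of standard deviation $\epsilon$. For $\epsilon^2\le\beta$, they activate no further variable. For $\epsilon^2>\beta$, a second variable is active at each event, with variance tending to $\beta/\epsilon^2$. If the same variable plays this role for all events, then

$$
\rho_2\to\sqrt{\epsilon^2/\beta-1}.
$$

For Gaussian breaking, this is the relation between breaking scale and relevance asked for in [1].

### 5.2 Lepton Collisions

In $e^+e^-\to\mu^+\mu^-$, momentum conservation reduces six momentum components to three, and [1] reports three dominant latent variables. At exactly fixed energy, however, $|\vec p\,|$ is fixed as well. The events lie on a sphere, so $d=2$.

By Theorem 4(b), the third largest relevance is then asymptotically at most $\Phi^{-1}(1/2)=\sqrt2$. Three large relevances can occur for a finite network at fixed $\beta$, but cannot persist along an asymptotically optimal sequence. The number three is the dimension of the linear span of these events.

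### 5.3 Hadron Collisions

Consider idealized Drell–Yan production with no transverse recoil, a fixed dimuon mass, and cuts that make the support compact. Then $d=3$. Theorem 4(c) permits graded spectra even though all the constraints are exact.

A soft hierarchy is therefore not sufficient evidence of approximate symmetry. Theorem 3(a) separates the two explanations. Switching between active sets gives event-wise variances near $0$ and $1$, whereas resolved violations give intermediate values.

## 6 Theoretical Foundations of the Alignment

Put $R=\log(1/\beta)$, so that $\Pr(|W|>R)$ decays faster than any power of $\beta$. Let $\Pi_0(u)$ project onto the normal directions with $\lambda_a=0$, and let $\Delta(u)=\prod_a\max(\lambda_a,1)$. Constants may depend on the data model and on $k$, but not on the VAE.

### 6.1 The Lower Bound

We use the dual form of the rate-distortion problem [12]. Define

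$$
h(u,w)=\frac{\sqrt{\Delta(u)}\;e^{\langle w,S(u)w\rangle/2}}{p(u)\,(2\pi\beta)^{d(u)/2}}\quad\text{for }|w|\le R,
$$

and $h=1$ otherwise. Then $\mathbb E\log h=\mathcal L_\beta^*+o(1)$.

**Lemma 6.** Write $v=(y-X)/\sqrt\beta$. Uniformly in $y\in\mathbb R^n$, and for each fixed $c$,

$$
\mathbb E\big[h\,e^{-|v|^2/2+|\Pi_0v|^2/4}\big]\le1+o(1),\qquad
\mathbb E\big[\mathbf 1_{|W|\le c}\,h\,e^{-|v|^2/4}\big]=O(1).
$$

*Proof.* In the first expectation, the event $|W|>R$ contributes $o(1)$. On the event $\{|W|\le R,\ |y-U|>4R\sqrt\beta\}$ we have $|v|\ge3R$. Its contribution is at most $C\beta^{-n/2}e^{R^2/2-9R^2/4}=o(1)$.

For the remaining part, condition on $U=u$ and put $\bar v=(y-u)/\sqrt\beta$. Extend the formula for $h$ to all $w$, which can only increase this part. The Gaussian integral over $W$ factorizes in an eigenbasis of $\Lambda(u)$. Including $\sqrt\Delta$, the normal factors are:

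- $1$ if $\lambda_a>1$;
- $e^{-(1-\lambda_a)\bar v_a^2/2}$ if $0<\lambda_a\le1$;
- $e^{-\bar v_a^2/4}$ if $\lambda_a=0$.

All are at most one. It remains to bound

$$
\int_{K\cap\{|\bar v|\le4R\}}(2\pi\beta)^{-d/2}e^{-|\Pi(u)\bar v|^2/2}\,d\mathrm{vol}(u).
$$

Choose $u_0$ in the domain of integration and use the graph coordinate $t=\Pi(u_0)(u-u_0)/\sqrt\beta$. Since $\Pi(u)-\Pi(u_0)=O(R\sqrt\beta)$, we have $|\Pi(u)\bar v|^2=|t-t_0|^2+O(R^3\sqrt\beta)$ for a constant vector $t_0$. The volume element is $\beta^{d/2}(1+o(1))\,dt$. The integral is therefore at most $1+o(1)$.

The second expectation is at most $C_c\int_K\beta^{-d(u)/2}e^{-|y-u|^2/8\beta}\,d\mathrm{vol}(u)$. This is bounded, because balls of radius $s$ meet each $d$-dimensional part of $K$ in volume $O(s^d)$. ∎

For a decoder $g$, define its normalization, its exact posterior, and a ratio:

$$
f(x)=\int e^{-|g(z)-x|^2/2\beta}\varphi(z)\,dz,\qquad
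\pi_x(z)=\frac{e^{-|g(z)-x|^2/2\beta}\varphi(z)}{f(x)},\qquad r=h\,f(X).
$$

The definition of $\pi_x$ gives

$$
\log\frac{q_x}{\pi_x}=\log\frac{q_x}{\varphi}+\frac12|V|^2+\log f(x). \tag{1}
$$

Averaging (1), we obtain for every VAE of finite loss

$$
\mathcal L_\beta-\mathbb E\log h=\mathbb E[r-1-\log r]+\mathbb E\,\mathrm{KL}(q_X\|\pi_X)+(1-\mathbb Er). \tag{2}
$$

The first two terms are nonnegative. Integrating Lemma 6 over $y=g(z)$ with $z\sim\varphi$ gives $\mathbb Er\le1+o(1)$. This proves the lower bound in Theorem 1.

### 6.2 A Matching Construction

**Patches.** Fix $\varepsilon>0$. Cover $K$ by finitely many charts $\psi$ whose Jacobians have singular values in $[1-\varepsilon,1+\varepsilon]$. Partition $K$ into Borel sets, each relatively compact in one chart. Subdivide them by a coordinate grid of small mesh $\tau$, and discard pieces of probability zero.

This gives patches $P_i$ of dimension $d_i$ and probability $m_i$. Let $Q_i$ be the open cube of side $(1+\varepsilon)\tau$ concentric with the grid cube of $P_i$. The histograms of the bounded chart densities converge almost everywhere. Dominated convergence therefore gives

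$$
\lim_{\tau\to0}\sum_im_i\log\frac{|Q_i|}{m_i}=-\mathbb E\log p(U)+O(\varepsilon). \tag{3}
$$

**Latent cells.** Assign to the patches disjoint boxes

$$
\Omega_i=\prod_{j\in J_i}I_{ij}\times\mathbb R^{J_i^c},\qquad |J_i|=d_i,
$$

where the $I_{ij}$ are open intervals, possibly unbounded. We require $\varphi(\Omega_i)/m_i\to1$ uniformly as $\tau\to0$. For Theorem 1, take $J_i=\{1,\dots,d_i\}$ and cut latent space into slabs along $z_1$.

Let $T=(T_j(t_j))_{j\in J_i}$ be the coordinatewise increasing map sending the uniform law on $Q_i$ to the Gaussian law conditioned on $\prod_jI_{ij}$. It satisfies

$$
\prod_{j\in J_i}\frac{e^{-T_j^2/2}}{\sqrt{2\pi}}\,T_j'=\frac{\varphi(\Omega_i)}{|Q_i|}. \tag{4}
$$

**The model.** Choose $u_i\in P_i$. Let $(\lambda_b,\nu_b)$ be the orthonormal eigenpairs of $\Lambda(u_i)$ with $\lambda_b>1$, and give each its own latent index $b\notin J_i$. On $\Omega_i$ set

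$$
g(z)=\psi\big(T^{-1}(z_{J_i})\big)+\sqrt\beta\sum_b\sqrt{\lambda_b-1}\,z_b\,\nu_b ,
$$

and set $g=0$ outside the boxes.

For small $\beta$, the tubular neighborhood theorem shows that $x=u+\sqrt\beta w$ determines $(u,w)$ when $u\in K$ and $w$ is normal with $|w|\le R$. For such an $x$ with $u=\psi(t)\in P_i$, set

$$
\mu_j=T_j(t_j),\quad\sigma_j=\sqrt\beta\,T_j'(t_j)\quad(j\in J_i),\qquad
\mu_b=\frac{\sqrt{\lambda_b-1}}{\lambda_b}\langle w,\nu_b\rangle,\quad\sigma_b^2=\frac1{\lambda_b}.
$$

Use the prior for all other variables and all other inputs.

**The loss.** The event $|W|>R$ contributes $o(1)$, since its loss is bounded by a polynomial in $1/\beta$ and $|W|$. Otherwise $t$ lies in a compact subset of $Q_i$, so $Z$ leaves $\Omega_i$ with probability $O(e^{-c/\beta})$. Taylor expansion gives, uniformly in $L^2(\xi)$,

$$
V=\psi'(t)\,\xi_{J_i}+\sum_b\sqrt{\lambda_b-1}\,Z_b\nu_b-w+o(1).
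$$

Add the Gaussian KL term and use (4). The loss at this event is

$$
\frac{d_i}2\log\frac1{2\pi\beta}+\log\frac{|Q_i|}{\varphi(\Omega_i)}
+\frac12\Big[|w|^2-\sum_b\big(1-\lambda_b^{-1}\big)\langle w,\nu_b\rangle^2+\log\Delta(u_i)\Big]+O(\varepsilon)+o(1).
$$

As $\tau\to0$, continuity of $\Lambda$ makes the mean of the bracket converge to $\mathbb E[\langle W,SW\rangle+\log\Delta]$. Now use (3) and take $\beta\to0$, then $\tau\to0$, then $\varepsilon\to0$. This proves Theorem 1. ∎

At fixed $\beta$, the constructed $\mu$ and $\log\sigma$ are bounded, and $g$ grows at most linearly. They are almost-everywhere limits of ReLU networks obeying bounds of the same form. By dominated convergence, such networks approach the same loss.

### 6.3 Consequences of Near-Optimality

From now on the sequence is asymptotically optimal. Let $\bar q=\mathbb E\,q_X$ be the aggregate posterior, and let $\kappa=\mathbb E_{\pi_X}e^{|V|^2/4}$.

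**Lemma 7.** In probability,

$$
r\to1,\qquad \mathrm{KL}(q_X\|\pi_X)\to0,\qquad \mathbb E_{\pi_X}|\Pi_0V|^2\to0 .
$$

Moreover, $\kappa$ is bounded in probability and $\mathrm{KL}(\bar q\|\varphi)\to0$.

*Proof.* Each of the three terms in (2) is at least $-o(1)$, and their sum tends to zero. This gives the first two limits and $\mathbb Er\to1$.

Integrating Lemma 6 over $y=g(z)$ now yields

$$
\mathbb E\big[r\,\mathbb E_{\pi_X}(e^{|\Pi_0V|^2/4}-1)\big]\to0,\qquad
\mathbb E[\mathbf 1_{|W|\le c}\,r\kappa]=O(1).
$$

These imply the third limit and the bound on $\kappa$.

Finally, splitting the KL term as in [17],

$$
\mathcal L_\beta-\mathbb E\log h=\mathrm{KL}(\bar q\|\varphi)-\mathbb E\log\frac{\bar q(Z)\,h\,e^{-|V|^2/2}}{q_X(Z)} .
$$

By Jensen's inequality and Lemma 6, the last expectation is at most $o(1)$. ∎

We will also use that $\mathrm{KL}(q\|\pi)\to0$ implies $\|q-\pi\|_1\to0$ and $\mathbb E_q|\log(q/\pi)|\to0$. The first is Pinsker's inequality. The second follows from $\mathbb E_q|\log(q/\pi)|\le\mathrm{KL}(q\|\pi)+\|q-\pi\|_1$.

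### 6.4 Proof of Theorem 2

The idea is to compare events at distance of order $\sqrt\beta$, as in Le Cam's contiguity method [18]. The log-ratio of their exact posteriors is linear in $V$, while that of their encoders is quadratic in $\xi$. Near-optimality forces the two to agree.

**Step 1: good neighbors.** Put

$$
\eta(u,w)=\min\big\{1,\ |\log r|+\mathrm{KL}(q_x\|\pi_x)+\mathbb E_{\pi_x}|\Pi_0V|^2\big\},\qquad x=u+\sqrt\beta w .
$$

Lemma 7 gives $\mathbb E\eta\to0$. For an independent copy $(U',W')$ of $(U,W)$, define

$$
I_c(u)=\beta^{-d(u)/2}\,\mathbb E\big[\eta(U',W')\,\mathbf 1_{|U'-u|\le c\sqrt\beta}\big].
$$

Since $p$ is bounded, Fubini's theorem gives $\mathbb EI_c(U)\le C_c\,\mathbb E\eta\to0$.

Starting from any subsequence, pass to a further one along which, almost surely, $\eta(U,W)\to0$ and $I_c(U)\to0$ for every integer $c$. Fix such a point $(u,w)$, with $p$ positive and continuous at $u$ and $w\in\operatorname{range}\Lambda(u)$. Write $A,S,\Pi$ for their values at $u$, and put

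$$
E=T_uM\oplus\operatorname{range}\Lambda(u).
$$

We claim that for each $s\in E$ there are points $(u',w')$, depending on $\beta$, such that

$$
\eta(u',w')\to0,\qquad u'\to u,\qquad w'\to w+(1-\Pi)s,\qquad s_\beta:=\frac{x'-x}{\sqrt\beta}\to s, \tag{5}
$$

where $x'=u'+\sqrt\beta w'$.

To see this, use graph coordinates $u'=u+\sqrt\beta t+O(\beta|t|^2)$ with $t\in T_uM$, and write $w'=\Lambda(u')^{1/2}\zeta$ with $\zeta\in\mathbb R^n$. The limits $I_c(u)\to0$ imply that $\eta(u',w')\to0$ in Lebesgue measure on bounded sets of $(t,\zeta)$. Every $(t_0,\zeta_0)$ is therefore a limit of points along which $\eta\to0$. Choosing $t_0=\Pi s$ and $\Lambda(u)^{1/2}\zeta_0=w+(1-\Pi)s$ gives (5).

In Steps 2–4 we work along an arbitrary further subsequence on which $\kappa(u,w)$ is bounded. We abbreviate $q=q_x$, $q'=q_{x'}$, and similarly for $\pi$.

**Step 2: the reconstruction error is Gaussian.** With $V=(g(z)-x)/\sqrt\beta$, the exact posteriors satisfy

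$$
\frac{\pi'}{\pi}=\frac{f(x)}{f(x')}\,e^{\langle s_\beta,V\rangle-|s_\beta|^2/2}. \tag{6}
$$

At both points $hf\to1$. The formula for $h$, together with (5) and $S\Pi=0$, gives

$$
\frac{f(x')}{f(x)}\to\exp\big(-\tfrac12\langle s,Ss\rangle-\langle s,Sw\rangle\big).
$$

Integrating (6) against $\pi$, we find

$$
\mathbb E_\pi e^{\langle s_\beta,V\rangle}\to\exp\big(\tfrac12\langle s,As\rangle-\langle s,Sw\rangle\big).
$$

The bound on $\kappa$ makes $V$ tight and these exponentials uniformly integrable. Every weak limit of $V$ thus has this moment generating function on $E$. The component of $V$ in $E^\perp$ is $\Pi_0V$, which tends to zero. Hence $V$ converges in law to $\mathcal N(-Sw,A)$ under $\pi$, and therefore also under $q$.

**Step 3: the decoder is affine.** By (6) and tightness, $\pi'/\pi$ is bounded away from zero in $\pi$-probability. Events of vanishing $\pi'$-probability therefore have vanishing $\pi$-probability.

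Since $\|q'-\pi'\|_1\to0$ and $\|q-\pi\|_1\to0$, the limit $\log(q'/\pi')\to0$ holds in $q$-probability as well as in $q'$-probability. Also $\log(q/\pi)\to0$ in $q$-probability. Taking logarithms in (6) gives

$$
\langle s,V\rangle=\log\frac{q'}{q}(\mu+\sigma\odot\xi)+\text{const}_\beta+o(1)
$$

in probability over $\xi$.

Apart from the error, the right side is a polynomial $c+\sum_j(\alpha_j\xi_j^2+b_j\xi_j)$. A tight sequence of such polynomials has bounded coefficients. Otherwise, dividing by the norm of the coefficients and passing to a limit would produce a nonzero polynomial that vanishes almost surely.

Pass to a subsequence on which the coefficients converge. By Step 2 the limiting polynomial is Gaussian, possibly degenerate, so all its exponential moments are finite. This forces every limiting $\alpha_j$ to vanish.

Apply this argument to a basis of $E$, and recall that $\Pi_0V\to0$. For some matrix $B_0$ we obtain

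$$
V\to-Sw+B_0\xi\ \text{ in probability},\qquad B_0B_0^{\mathsf T}=A. \tag{7}
$$

**Step 4: matching coefficients.** By (1) and $\mathbb E_q|\log(q/\pi)|\to0$,

$$
|V|^2=c_\beta+\sum_j\big[(1-\sigma_j^2)\xi_j^2-2\mu_j\sigma_j\xi_j\big]+o(1)\quad\text{in }L^1(\xi).
$$

By (7), the polynomial on the right converges in probability to $|-Sw+B_0\xi|^2$. As in Step 3, it then converges coefficient by coefficient. Consequently

$$
\operatorname{diag}(1-\sigma_j^2)\to B_0^{\mathsf T}B_0,\qquad \sigma\odot\mu\to B_0^{\mathsf T}Sw .
$$

It also follows that $|V|^2$ converges in $L^1$, so (7) holds in $L^2$. Hence $B=\mathbb E_\xi[V\xi^{\mathsf T}]\to B_0$.

**Step 5: removing the subsequences.** Let $\mathrm{err}$ be the sum of the norms of the four quantities in Theorem 2. We have shown that every subsequence with $\kappa(u,w)$ bounded has a further subsequence with $\mathrm{err}(u,w)\to0$.

Thus, along the subsequence chosen in Step 1, $\mathrm{err}\cdot\mathbf 1_{\kappa\le C}\to0$ almost surely for every $C$. Since $\kappa$ is bounded in probability, $\mathrm{err}\to0$ in probability along it. The initial subsequence was arbitrary, so the theorem follows. ∎

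### 6.5 Proof of Theorem 3

The matrices $BB^{\mathsf T}$ and $B^{\mathsf T}B$ have the same nonzero eigenvalues. Theorem 2 and continuity of ordered eigenvalues give (a).

Let $Z_j$ have mean $m$ and variance $v$. Data processing and the maximum-entropy property of the Gaussian give

$$
\mathrm{KL}(\bar q\|\varphi)\ge\tfrac12(m^2+v-1-\log v).
$$

By Lemma 7, $m\to0$ and

$$
v=\operatorname{Var}\mu_j+\mathbb E\sigma_j^2\to1. \tag{8}
$$

The variables $Z_j$ converge in law to a standard Gaussian, and their second moments converge. Hence $Z_j^2$ is uniformly integrable, and so is $\sigma_j^2\le\mathbb E[Z_j^2\mid X]$. We may therefore take expectations in the limits for $\sigma_j$ and $\sigma_j^2$. Parts (b) and (c) follow from (8).

If $\Lambda\le1$, put $a_j=\Pr(\sigma_j<\frac12)$. Part (a) gives

$$
\sum_ja_j\to\mathbb Ed(U),\qquad \mathbb E\sigma_j=1-a_j+o(1),\qquad \mathbb E\sigma_j^2=1-a_j+o(1).
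$$

By (8), $\operatorname{Var}\mu_j=a_j+o(1)$. Since $\Phi$ is continuous on $[0,\infty]$ and

$$
\Phi\Big(\frac{\sqrt a}{1-a}\Big)=a\qquad(0\le a\le1),
$$

part (d) follows. ∎

### 6.6 Proof of Theorem 4

**Constructions.** Take a finite partition of $\mathbb R^k$, up to null sets, into boxes. Label each box by a set $J$ of $d$ indices containing all coordinates that it restricts.

In Section 6.2, $\max_im_i\to0$ as $\tau\to0$. We can therefore group the patches so that their total probabilities approach the Gaussian masses of these boxes. Slice each box along one coordinate in its label, in proportion to the $m_i$ of its group. The slices are admissible cells $\Omega_i$.

Letting $\varepsilon$ and $\tau$ decrease slowly with $\beta$ gives an asymptotically optimal sequence. By Theorem 3(d), $\Phi(\rho_j)$ tends to the total mass of the boxes whose labels contain $j$.

A single box gives $d$ diverging relevances, and in particular the spectrum in (a). For (b), cut the $z_1$ axis into intervals of masses $a_j$, with labels $\{1,j\}$.

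For (c), each label is $\{1,\dots,d+1\}$ with one index omitted. To obtain $m$ diverging relevances with $1\le m<d$, cut the $z_1$ axis into $d+1-m$ intervals. On these, omit $m+1,\dots,d+1$ in turn.

To obtain none, use the following sign patterns of $(z_1,z_2,z_3)$, which underlie Savický's subcube partition [19]:

$$
(*,+,-),\qquad(-,*,+),\qquad(+,-,*),\qquad(+,+,+),\qquad(-,-,-).
$$

These five boxes partition the space. On the first three, omit $1$, $2$ and $3$, respectively. Slice the last two along $z_1$, and omit each of $4,\dots,d+1$ on some slice. No index then belongs to every label.

For $d=3$, each of the four indices is omitted with probability $1/4$. This gives $\rho_j\to\Phi^{-1}(3/4)=2\sqrt3$.

**Restrictions.** The sum rule allows at most $d$ diverging relevances, which completes (c). For (a) and (b), it remains to show that one variable is active with probability tending to one.

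Let $J(x)=\{j:\sigma_j(x)<1/2\}$. By Theorem 2 there are $\delta_\beta\to0$ such that, with probability tending to one:

- $|J(X)|=d$;
- $\sigma_j\le\delta_\beta$ for $j\in J(X)$;
- $|\sigma_j-1|+|\mu_j|\le\delta_\beta$ for $j\notin J(X)$.

Call such events regular, and for each set $J$ of $d$ indices define

$$
F_J(z)=\mathbb E\big[\mathbf 1_{X\text{ regular},\,J(X)=J}\;q_X(z)\big]/\varphi(z).
$$

In $L^1(\varphi)$, Lemma 7 gives $\sum_JF_J\to1$. By regularity, $F_J$ is within $o(1)$ of a function of $z_J$ alone. We claim also that

$$
\min(F_J,F_{J'})\to0\quad\text{in }L^1(\varphi)\qquad(J\ne J'). \tag{9}
$$

Let $G_c$ be the set of pairs $(x,z)$ with

$$
|g(z)-x|\le c\sqrt\beta,\qquad q_x(z)\le c\,\beta^{-d/2}\varphi(z).
$$

By (1), Lemma 7 and Theorem 2, $\limsup_{\beta\to0}\Pr((X,Z)\notin G_c)$ tends to zero as $c\to\infty$. Define $\widetilde F_J$ by inserting the indicator of $G_c$ into $F_J$.

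If $(x,z)$ and $(x',z)$ lie in $G_c$, then $|x-x'|\le2c\sqrt\beta$ and $q_xq_{x'}/\varphi\le c\beta^{-d/2}\sqrt{q_xq_{x'}}$. For regular events with different active sets, choose $j\in J(x)\setminus J(x')$. The formula for the overlap of two Gaussians gives

$$
\int\sqrt{q_xq_{x'}}\le\sqrt{2\sigma_j(x)/\sigma_j(x')}\le2\sqrt{\delta_\beta}.
$$

Two independent events lie within $2c\sqrt\beta$ of each other with probability $O_c(\beta^{d/2})$. Hence $\int\widetilde F_J\widetilde F_{J'}\varphi\to0$. Since $\min(a,b)\le\sqrt{ab}$, letting $c\to\infty$ proves (9).

By (9) and $\sum_JF_J\to1$, the distance from $F_J$ to $\{0,1\}$ tends to zero in $L^1(\varphi)$. Threshold its approximation by a function of $z_J$ at $1/2$. This produces sets $\Omega_J$ that depend only on $z_J$, partition $\mathbb R^k$ up to mass $o(1)$, and satisfy

$$
\varphi(\Omega_J)=\Pr(J(X)=J)+o(1).
$$

Pass to a subsequence on which these masses converge, and call $J$ occupied if its limit is positive. Two disjoint index sets cannot both be occupied, because the corresponding sets $\Omega_J$ are independent under $\varphi$. This proves (a).

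For $d=2$, the occupied pairs either share an index or form a triangle, say $\{1,2\},\{2,3\},\{1,3\}$. Suppose they form a triangle.

If $J\cap J'=\{j\}$, then $\Omega_J$ and $\Omega_{J'}$ are conditionally independent given $z_j$. The product of their conditional probabilities has mean $\varphi(\Omega_J\cap\Omega_{J'})=o(1)$, so their minimum also has mean $o(1)$. Split each axis according to which conditional probability is larger. We obtain sets $H_1,H_2,H_3\subset\mathbb R$ such that, up to mass $o(1)$,

$$
\Omega_{12}\subset\{z_1\in H_1,\,z_2\notin H_2\},\quad
\Omega_{23}\subset\{z_2\in H_2,\,z_3\notin H_3\},\quad
\Omega_{13}\subset\{z_3\in H_3,\,z_1\notin H_1\}.
$$

Each $H_j$ has mass bounded away from zero. Yet the region $H_1\times H_2\times H_3$ is left uncovered, a contradiction. The occupied pairs therefore share an index, and the sum rule gives (b). ∎

## 7 Comparison with Earlier Analyses

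### 7.1 Dimension Recovery

Dai and Wipf [9] proposed that optimal VAEs use as few active variables as the manifold allows. Koehler et al. [20] showed that a loss diverging to $-\infty$, in the usual normalization, does not suffice for recovering the dimension.

Zheng et al. [10] proved dimension recovery for exact minimizers in a Lipschitz class, by comparing coefficients of $\log\beta$. They also obtain a rate for the active variances, which we do not. Their minimization is over a different class, so neither theorem contains the other. Section 3.3 shows why their comparison of logarithms cannot extend to unrestricted decoders.

Lu et al. [11] showed that Lipschitz VAEs can fail to adapt to components of different dimensions, and proposed a modified model. For the disjoint components considered here, Theorem 3(a) shows that unrestricted near-optimal VAEs must adapt.

### 7.2 Orthogonality and Collapse

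The form of Theorem 2 is anticipated by linear models [4,5] and by expansions of smooth decoders. Rolínek et al. [6] assume the separation into active and collapsed variables. Nakagawa et al. [7] derive an isometry relation from an approximate loss. Reizinger et al. [8] analyze a fixed smooth invertible decoder. In Theorem 2 the decoder may vary arbitrarily with $\beta$, and both the separation and the local linearity are conclusions.

Li [21] derives local stability thresholds for nonlinear VAEs at finite $\beta$, and Clapham et al. [15] relate several empirical measures of collapse. These works address questions complementary to the global limit studied here.

| Analysis | Maps | Solutions | Conclusion |
|---|---|---|---|
| [4,5] | Linear | Exact optima | Full spectrum |
| [6–8] | Smooth | Local expansions | Orthogonal Jacobian |
| [10] | Lipschitz | Exact optima | Active count |
| [21] | Nonlinear | Stationary points | Stability thresholds |
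| This work | Measurable | All within $o(1)$ of the infimum | Active count, spectrum, alignment, sum rule |

## 8 Outlook and Open Problems

The proof of Theorem 2 uses compactness and gives no convergence rate. An explicit bound in terms of the excess loss would make the sum rule usable as a finite-$\beta$ certificate. We also make no claim that gradient training, or training on a finite sample, reaches the required accuracy.

Theorem 4 classifies near-minimizers. Exact minimizers obey its restrictions, but terms of order $o(1)$ may select among the allowed spectra. Finally, non-Gaussian violations, such as a Breit–Wigner line shape, require a different local model.

## 9 Conclusions

For data near a constraint manifold, near-optimality of the VAE loss alone forces the latent variables to align with the resolved directions. Their event-wise variances determine the local dimension and the scales of resolved Gaussian violations.

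For exact constraints, the relevance spectrum determines the dimension through the sum $\sum_j\Phi(\rho_j)$. The number of dominant relevances is guaranteed to agree with this sum only for curves.
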